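\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conj}[lemma]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\dt}{\mathcal{D}^{\tau}_{>0}}
\newcommand{\hfhat}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}

\title{Semi-primitive Floer simple knots need not fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Knots in \(S^3\) with L-space surgeries are fibered. Ni and Vafaee conjectured that the same is true of every semi-primitive Floer simple knot with irreducible exterior in an L-space. We determine all L-space fillings of a family of two component link exteriors in the Heisenberg manifold, and use this to disprove the conjecture. The counterexamples are hyperbolic and have genus one. They exist for every order \(p \geq 2\) of the rational longitude, and the rank of their top knot Floer group takes every value from \(2\) up to the optimal bound \(p\).
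\end{abstract}
\maketitle

\section{Introduction}
The rank of the Heegaard Floer homology \(\hfhat(Y)\) of a rational homology sphere is at least \(|H_1(Y)|\), and \(Y\) is an \emph{L-space} when the two are equal. Likewise, a knot \(K\) in an L-space \(Y\) is \emph{Floer simple} when \(\hfk(Y,K)\) has rank \(|H_1(Y)|\). By work of Rasmussen and Rasmussen \cite{ras}, the exteriors of Floer simple knots are exactly the manifolds with torus boundary that have more than one L-space filling.

One of the strongest topological consequences of having two L-space fillings is fiberedness. Knots in \(S^3\) with L-space surgeries are fibered \cite{os, ghiggini, ni}, and the same holds for \emph{primitive} knots, those which generate \(H_1(Y)\), when the exterior is irreducible (see \cite[Theorem 6.5]{bbcw} and \cite{ras}). Examples of Lidman and Watson \cite{lw} show that some homological hypothesis is needed. Call a knot with exterior \(M\) \emph{semi-primitive} if all of the torsion in \(H_1(M)\) comes from \(H_1(\partial M)\), or equivalently if the knot has a surgery with the integral homology of \(S^1 \times S^2\). Ni and Vafaee proposed that this hypothesis is enough.

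\begin{conj}[{\cite[Conjecture 6.6]{nv}}]
\label{conj:nv}
A semi-primitive Floer simple knot in an L-space is fibered, provided that its exterior is irreducible.
\end{conj}

They proved this for knots with an \(S^1 \times S^2\) surgery \cite[Theorem 1.1]{nv} (see also \cite[Section 7]{ras}), a result which underlies recent work on the Berge conjecture in \(S^1 \times S^2\) \cite{bs, gll}. Further evidence comes from Greene and Luecke \cite{gl}, who determined which simple knots in lens spaces fiber. In particular they showed that the simple knots of order \(m\) in \(L(m^2,q)\), which are semi-primitive, all do.

We show that the conjecture is false, and determine how far it fails. The \emph{top rank} of a knot is the rank of \(\hfk\) in the highest Alexander grading where it is nonzero; for a fibered knot it is \(1\). Let \(J_n\) be the twist knot obtained from one component of the Borromean rings by \(1/n\) and \(+1\) surgery on the other two. Thus \(J_0\) is the unknot, \(J_1\) is a trefoil and \(J_2\) is \(5_2\).

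\begin{theorem}
\label{thm:main}
For integers \(p \geq 2\) and \(n \geq 1\), these two conditions are equivalent.
\begin{enumerate}
\item Some semi-primitive Floer simple knot with irreducible exterior has top rank \(n\), and has a rational longitude of order \(p\) in the homology of the exterior.
\item \(n \leq p\).
\end{enumerate}
When \(2 \leq n \leq p\), the knot can be chosen to be hyperbolic, of genus one, not fibered, and to have a surgery to \(S^3_0(J_n)\).
\end{theorem}

The conjecture holds when \(p = 1\) and when the genus is zero, so it fails at the first opportunity in both respects. Our smallest counterexample lies in an L-space with \(|H_1| = 8\). It also does not help to ask that the surgery be integral, as it is for the knots of order \(m\) in \(L(m^2,q)\).

\begin{cor}
\label{cor:integral}
For each \(n \geq 2\) there is an L-space \(Y\) with \(|H_1(Y)| = (2n+1)^2\), and a hyperbolic Floer simple knot of order \(2n+1\) in \(Y\), which is not fibered and has an integral surgery to \(S^3_0(J_n)\).
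\end{cor}

All of these knot exteriors are fillings of manifolds \(X_{p,q}\) with two boundary tori, obtained by removing two curves from the circle bundle over \(T^2\) of Euler number \(\pm 1\). Their L-space fillings are governed by a lattice point condition.

\begin{theorem}
\label{thm:box}
Let \(p \geq 2\) and \(q\) be coprime, and let \(r,s \in \Q\). Then \(X_{p,q}(r,s)\) is an L-space if and only if either \(rs = 0\), or \(r, s > 0\) and the inequalities
\[ |qx - py| < r, \qquad |x| < s \]
have no solution \((x,y) \in \Z^2\) other than \((0,0)\).
\end{theorem}

The proof starts from a few L-spaces supplied by Baldwin's work on genus one open books \cite{baldwin}. Filling either boundary torus along slope \(0\) creates a planar surface, so a theorem of Rasmussen--Rasmussen and Gillespie \cite{ras, gillespie} turns these into two whole lines of L-spaces. Comparing the fillings found so far determines the extreme terms of the Turaev torsion of \(X_{p,q}\), and these terms determine everything else.

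\section{Semi-primitive manifolds}

We begin with notation. Floer homology is taken with \(\Z/2\) coefficients. Let \(M\) be an oriented rational homology solid torus, \(T\) the torsion subgroup of \(H_1(M)\), and \(\phi : H_1(M) \to \Z\) a surjection. Write \(\iota : H_1(\partial M) \to H_1(M)\) for the map induced by inclusion, \(\lambda\) for the rational longitude, and \(p\) for the order of \(\iota(\lambda)\). By duality \(\phi(\operatorname{im} \iota) = p\Z\). We call \(M\) \emph{semi-primitive} if \(T \subset \operatorname{im} \iota\). In that case \(\iota(\lambda)\) generates \(T\), and
\[ |T| = p, \qquad \operatorname{im} \iota = \phi^{-1}(p\Z), \qquad H_1(M(\lambda)) \cong \Z. \]

Let \(\lL(M)\) be the set of slopes whose fillings are L-spaces. It never contains \(\lambda\). We call \(M\) \emph{Floer simple} if \(\lL(M)\) has at least two elements. The \emph{genus} of \(M\) is the least genus of a connected surface generating \(H_2(M, \partial M)\).

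Inside group rings we write homology multiplicatively, and \(\doteq\) denotes equality up to a sign and a group element. The Turaev torsion \(\tau(M)\) is defined up to \(\doteq\). As in \cite{ras}, we expand it as a formal sum of elements of \(H_1(M)\) on which \(\phi\) is bounded below. Let \(S\) be the support of this sum, and call \(S_i = S \cap \phi^{-1}(i)\) its \emph{layers}. We normalise so that \(S_0\) is the first nonempty layer, and say that \(S_i\) is \emph{full} if it is all of \(\phi^{-1}(i)\). The substitution \(h \mapsto t^{\phi(h)}\) takes \(\tau(M)\) to the Milnor torsion \(\bar{\tau}(M)\).

\begin{figure}[ht]
\begin{center}
\begin{tabular}{ | l | l | }
\hline
\(M\) & a rational homology solid torus \\ \hline
\(\lambda\), \(p\) & the rational longitude, and its order in \(H_1(M)\) \\ \hline
\(T\) & the torsion subgroup of first homology \\ \hline
\(\lL(M)\) & the set of L-space filling slopes \\ \hline
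\(\tau\), \(\bar{\tau}\) & the Turaev and Milnor torsions \\ \hline
\(S\), \(S_i\) & the support of \(\tau(M)\), and its part with \(\phi = i\) \\ \hline
\([U]\) & the sum of a finite set \(U \subset H_1(M)\) in the group ring \\ \hline
\end{tabular}
\end{center}
\caption{Notation}
\end{figure}

\begin{definition}[{\cite[Definition 1.5]{ras}}]
For Floer simple \(M\), set
\[ \dt(M) = \{ h k^{-1} \mid h \notin S, \ k \in S, \ \phi(h) > \phi(k) \} \cap \operatorname{im} \iota. \]
\end{definition}

We will use two results about \(\lL(M)\).

\begin{theorem}[{\cite[Theorem 1.6 and Sections 2--3]{ras}}]
\label{thm:rr}
Let \(M\) be Floer simple.
\begin{enumerate}
\item For a suitable choice of sign, all coefficients of \(\tau(M)\) are \(0\) or \(1\), and \(S_i\) is full for large \(i\).
\item If \(\dt(M)\) is empty, \(\lL(M)\) consists of all slopes except \(\lambda\). Otherwise it is the closed interval between two consecutive slopes of classes in \(\iota^{-1}(\dt(M))\).
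\item If \(\alpha\) is an interior point of \(\lL(M)\), the core of the filling \(M(\alpha)\) is a Floer simple knot.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{gillespie}}]
\label{thm:planar}
Every slope except \(\lambda\) lies in \(\lL(M)\) if and only if \(M\) has genus zero and \(\lL(M) \neq \emptyset\).
\end{theorem}

We need only the `if' direction, which for knots in \(S^1 \times S^2\) is already in \cite[Section 7]{ras}.

We also need some properties of torsion for a manifold with two boundary components. Given a nonzero element of a group ring \(\Z[H]\) and a homomorphism \(\xi : H \to \Z\), its \emph{\(\xi\)-breadth} is the difference between the largest and smallest values of \(\xi\) on its support. Its two \emph{\(\xi\)-extreme parts} are the sums of the terms at which these values are attained.

\begin{lemma}[\cite{turaev}]
\label{lem:turaev}
Let \(X\) be a compact connected oriented 3-manifold bounded by two tori, with \(b_1(X) = 2\).
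\begin{enumerate}
\item \(\tau(X)\) lies in \(\Z[H_1(X)]\), and is preserved up to \(\doteq\) by \(h \mapsto h^{-1}\).
\item For \(\xi \in H^1(X)\), the \(\xi\)-breadth of \(\tau(X)\) is at most the Thurston norm of \(\xi\).
\item Suppose that filling one boundary torus gives a rational homology solid torus \(M\), and let \(\kappa \in H_1(M)\) be the class of the core. Then inclusion takes \(\tau(X)\) to \((1 - \kappa)\tau(M)\), up to \(\doteq\).
\end{enumerate}
\end{lemma}

See Chapters I, IV and VII of \cite{turaev}. In our application of (3), \(\kappa\) has finite order. This causes no difficulty, as the identity can be checked one character of \(T\) at a time. Where \(\kappa\) is not sent to \(1\), it is the gluing formula of \cite[VII.1]{turaev}. Where \(\kappa\) is sent to \(1\), the coefficient system is trivial on a boundary torus of \(X\), so \(X\) is not acyclic by duality and both sides vanish.

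The upper bound in Theorem \ref{thm:main} follows quickly from these facts.

\begin{prop}
\label{prop:bound}
Let \(M\) be semi-primitive, let \(\Delta\) be the Alexander polynomial of \(M(\lambda)\), and let \(n\) be the absolute value of its leading coefficient. Then
\[ \bar{\tau}(M) \doteq \frac{(1 - t^p)\,\Delta(t)}{(1-t)^2}. \]
If \(M\) fibers over the circle, then \(n = 1\). If \(M\) is the exterior of a Floer simple knot, then the top rank of that knot is \(n\), and \(n \leq p\).
\end{prop}
\begin{proof}
The Milnor torsion of \(M(\lambda)\) is \(\Delta(t)/(1-t)^2\), and the core of the filling represents \(t^{\pm p}\). The formula is therefore the gluing formula for torsion. A fibration of \(M\) has boundary slope \(\lambda\), so it extends over \(M(\lambda)\), and then \(\Delta\) is monic.

Now let \(M\) be the exterior of a Floer simple knot with meridian \(\alpha\). Then \(M\) is Floer simple \cite{ras}, and by Theorem \ref{thm:rr}(1) the coefficients of \(\bar{\tau}(M)\) are the numbers \(|S_i|\). Hence \(n = |S_0| \leq |T| = p\). The graded Euler characteristic of \(\hfk\) is \((1 - t^{\phi(\iota(\alpha))})\bar{\tau}(M)\) \cite[Section 2]{ras}. For a Floer simple knot all generators have the same parity, so the top rank is \(n\).
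\end{proof}

\section{Rods in the three-torus}

We now construct the examples. Let \(a\) and \(b\) be closed straight lines in \(T^2 = \R^2/\Z^2\) which cross \(p \geq 2\) times. Give \(T^3 = T^2 \times \R/\Z\) coordinates \((x,y,z)\), and place \(a\) at height \(z = 0\) and \(b\) at height \(z = 1/2\). Let \(f\) be the vertical circle over a point of \(T^2\) which is on neither line. Such straight circles are known as \emph{rods} \cite{hp}. We frame each rod by a parallel translate. This is also the framing given by any flat torus which contains the rod.

Let \(E\) be the result of \(-1\) surgery on \(f\), and let \(X\) be the exterior of \(a \cup b\) in \(E\). Write \(\mu_a, \mu_b\) for the meridians and \(\ell_a, \ell_b\) for the framing curves. For \(r, s \in \Q \cup \{\infty\}\), let \(X(r,s)\) be the filling along the slopes
\[ \ell_a - r\mu_a \qquad \text{and} \qquad \ell_b - s\mu_b. \]
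In other words, \(X(r,s)\) is \((-r,-s,-1)\) surgery on \(a \cup b \cup f \subset T^3\). A dot in place of a slope means that the torus is left unfilled. For an integer \(n\), set
\[ M_n = X(\,\cdot\,, n). \]

Choose coordinates so that \(a\) has direction \((p,q)\) and \(b\) has direction \((0,1)\). This defines \(X = X_{p,q}\). (The excluded case \(p = 1\) gives the Whitehead link exterior.) The construction treats \(a\) and \(b\) alike, so each statement below has a counterpart, for a possibly different \(q\), in which the two boundary tori are exchanged. We use these counterparts with the words `by symmetry'.

For \(1 \leq n \leq p\), define
\[ w_n = \min \{\, |qx - py| \;:\; (x,y) \in \Z^2 - \{(0,0)\}, \ |x| < n \,\}. \]
Since \(p\) and \(q\) are coprime, \(w_n \geq 1\). Also \(w_1 = p\).

\begin{theorem}
\label{thm:intervals}
The manifold \(M_n\) is semi-primitive. Its rational longitude is the slope \(\infty\), which has order \(p\), and \(M_n(\infty) = S^3_0(J_n)\). Moreover
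\[
\lL(M_n) =
\begin{cases}
\Q & \text{if } n = 0, \\
[0, w_n] \cap \Q & \text{if } 1 \leq n \leq p, \\
\{0\} & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The proof takes several lemmas. Write \(A\), \(B\) and \(\nu\) for the homology classes of \(\ell_a\), \(\ell_b\) and \(\mu_b\), in \(X\) or in any of its fillings.

\begin{lemma}
\label{lem:homology}
The homology of \(X\) is as follows.
\begin{enumerate}
\item The torsion subgroup \(T\) of \(H_1(X)\) is cyclic of order \(p\), and either of \(\mu_a\), \(\mu_b\) generates it. The class \(j\mu_a + i\mu_b\) is zero if and only if \(j \equiv qi \pmod p\).
\item There are surjections \(\phi, \psi : H_1(X) \to \Z\), each of Thurston norm at most \(p\), with
\[ \ker \phi = T \times \langle B \rangle, \qquad \ker \psi = T \times \langle A \rangle, \qquad \phi(A) = \psi(B) = p. \]
\item \(M_n\) is a semi-primitive rational homology solid torus, whose torsion subgroup is \(T\) and whose rational longitude is \(\mu_a\).
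\end{enumerate}
\end{lemma}
\begin{proof}
The meridian of \(f\) bounds a punctured horizontal torus, so the surgery on \(f\) kills the vertical class and \(H_1(E) = H_1(T^2) = \Z^2\). The group \(H_2(E)\) is generated by vertical tori which miss \(f\). Consider the exact sequence
\[ H_2(E) \to \Z\mu_a \oplus \Z\mu_b \to H_1(X) \to H_1(E) \to 0. \]
The first map records intersection numbers with \(a\) and \(b\). It sends the vertical torus over a line of direction \((x,y)\) to \(\pm((qx - py)\mu_a + x\mu_b)\). This proves (1), and identifies \(H_1(X)/T\) with \(\Z^2\), where \(A = (p,q)\) and \(B = (0,1)\).

Set \(\phi(x,y) = x\) and \(\psi(x,y) = py - qx\). These have the stated kernels and values. The class \(\phi\) is dual to a vertical torus parallel to \(b\) and disjoint from \(b \cup f\). This is punctured \(p\) times by \(a\), so \(\phi\) has norm at most \(p\). The same holds for \(\psi\) by symmetry.

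Finally, \(H_1(M_n)\) is obtained by imposing the relation \(B = \nu^n\). So \(\phi\) descends to \(H_1(M_n)\) with kernel \(T\), and \(T\) is generated by the boundary class \(\mu_a\).
\end{proof}

\begin{lemma}
\label{lem:milnor}
We have \(M_n(\infty) = S^3_0(J_n)\), and
\begin{equation}
\label{eq:milnor}
\bar{\tau}(M_n) \doteq n + \sum_{i=1}^{p-1} i\,t^i + (p-n)\,t^p + \sum_{i > p} p\,t^i.
\end{equation}
In particular, \(M_n\) is not Floer simple unless \(0 \leq n \leq p\).
\end{lemma}
\begin{proof}
The filling \(M_n(\infty)\) is \((-n,-1)\) surgery on the two coordinate circles \(b\) and \(f\) in \(T^3\). When \(T^3\) is drawn as zero surgery on the Borromean rings, these circles are zero-framed meridians of two of the rings. Slam dunks change the coefficients of those two rings to \(1/n\) and \(1\), which gives \(S^3_0(J_n)\).

The Alexander polynomial of \(J_n\) is \(n(1-t)^2 + t\). By Proposition \ref{prop:bound},
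\[ \bar{\tau}(M_n) \doteq n(1 - t^p) + \frac{t(1 - t^p)}{(1-t)^2}, \]
which expands to \eqref{eq:milnor}. If \(n < 0\) or \(n > p\), this series has coefficients of both signs, which Theorem \ref{thm:rr}(1) forbids for a Floer simple manifold.
\end{proof}

Our first L-spaces come from open books. Let \(\Sigma\) be a torus with one hole, and let \(\sigma_1, \sigma_2\) be the right-handed Dehn twists about two curves in \(\Sigma\) which cross once. Put \(\eta = (\sigma_1\sigma_2)^3\). This class is central, it acts on \(H_1(\Sigma)\) as \(-1\), and \(\eta^2\) is the right-handed boundary twist. By Murasugi's classification \cite{murasugi}, a mapping class whose trace on \(H_1(\Sigma)\) has absolute value greater than \(2\) is conjugate to \(\eta^d \omega\), where \(d \in \Z\) and
\[ \omega = \sigma_1\sigma_2^{-e_1} \cdots \sigma_1\sigma_2^{-e_m}, \qquad e_i \geq 0, \text{ not all zero}. \]

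\begin{theorem}[{\cite[Theorem 4.1]{baldwin}}]
\label{thm:baldwin}
For \(\omega\) as above, the open book \((\Sigma, \eta^d\omega)\) is an L-space if and only if \(d \in \{-1,0,1\}\).
\end{theorem}

\begin{lemma}
\label{lem:seed}
\(X(1/k, 1)\) is an L-space for every integer \(k \geq 2\). In particular \(M_1\) is Floer simple.
\end{lemma}
\begin{proof}
The exterior of \(f\) in \(T^3\) is \(\Sigma \times S^1\). So zero surgery on \(f\) is the open book \((\Sigma, \mathrm{id})\), with binding a meridian of \(f\). A left-handed boundary twist is \(+1\) surgery on this meridian, and blowing the meridian down changes the coefficient of \(f\) to \(-1\). Thus \(E\) is the open book \((\Sigma, \eta^{-2})\). The rods \(a\) and \(b\) lie on pages and carry the page framing. It follows that \(X(1/k,1)\) has monodromy \(\eta^{-2} D_a^k D_b\), where \(D_c\) denotes the right-handed twist about \(c\).

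The trace of \(D_a^k D_b\) is \(2 - kp^2 < -2\), so this class is conjugate to some \(\eta^d\omega\). In a suitable basis \(\sigma_1\) and \(\sigma_2^{-1}\) have nonnegative matrices. Hence \(\omega\) has positive trace, and \(d\) is odd.

To find \(d\), use the standard action of the mapping class group on the universal cover \(\R\) of the circle of rays in \(H_1(\Sigma;\R)\). Orient \(\R\) so that \(\eta\) is translation by \(\pi\). A right-handed twist about a nonseparating curve has fixed points spaced \(\pi\) apart, and moves all other points forward. So \(D_a^k D_b\) moves every point by an amount in \([0,2\pi)\). On the other hand, \(\sigma_1\) and \(\sigma_2^{-1}\) both map a lift of the closed positive quadrant into itself, so \(\omega\) has a fixed point. Any conjugate of \(\eta^d\omega\) therefore moves some point by exactly \(d\pi\). This forces \(d = 1\).

The monodromy of \(X(1/k,1)\) is thus conjugate to \(\eta^{-1}\omega\), and Theorem \ref{thm:baldwin} applies.
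\end{proof}

Next we use a planar surface to produce many more L-spaces.

\begin{lemma}
\label{lem:axes}
\(X(r,0)\) and \(X(0,s)\) are L-spaces for all \(r,s \in \Q\). In particular \(M_0\) is Floer simple.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:rr}(2), \(\lL(M_1)\) is either \(\Q\) or a closed interval. It contains \(1/k\) for all \(k \geq 2\), so it contains \(0\). Thus \(X(0,1)\) is an L-space. By symmetry so is \(X(1,0)\), which is a filling of \(M_0\).

Consider the vertical torus which contains \(b\). It misses \(f\), and \(a\) crosses it \(p\) times, always in the same direction. Its intersection with \(X\) is an annulus with \(p\) holes, and the two ends of this annulus have slope \(\ell_b\). In \(M_0\) the ends are capped off by discs. The result is a planar surface dual to \(\phi\), so \(M_0\) has genus zero. Theorem \ref{thm:planar} now gives \(\lL(M_0) = \Q\). The statement about \(X(0,s)\) follows by symmetry.
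\end{proof}

Knowing that both \(M_0\) and \(M_1\) are Floer simple is enough to find the part of \(\tau(X)\) that we need. Let \(\rho_n : \Z[H_1(X)] \to \Z[H_1(M_n)]\) be the map induced by inclusion. It preserves \(\phi\), and its kernel is generated by \(B - \nu^n\). The curve \(\mu_b\) meets the filling slope once, so it is homologous to the core. By Lemma \ref{lem:turaev}(3),
\begin{equation}
\label{eq:filling}
\rho_n(\tau(X)) \doteq (1 - \nu)\,\tau(M_n).
\end{equation}
When \(M_n\) is Floer simple, the right side is \(\sum_i (1-\nu)[S_i]\). Because \(\nu\) generates \(T\), the term \((1-\nu)[S_i]\) vanishes exactly when \(S_i\) is empty or full.

\begin{lemma}
\label{lem:corners}
We can normalise \(\tau(X)\) so that its \(\phi\)-extreme parts are
\[ u(1-B) \qquad \text{and} \qquad -Au(1-B), \]
where \(u \in \Z[T]\) satisfies \(u(1-\nu) = 1 - \nu\).
\end{lemma}
\begin{proof}
By \eqref{eq:milnor}, the layers \(S_0\) and \(S_p\) of \(M_1\) have \(1\) and \(p-1\) elements, and all later layers are full. So \(\rho_1(\tau(X))\) has \(\phi\)-breadth \(p\). By Lemmas \ref{lem:turaev}(2) and \ref{lem:homology}(2), the \(\phi\)-breadth of \(\tau(X)\) is exactly \(p\). Let \(\tau_-\) and \(\tau_+\) be its lower and upper \(\phi\)-extreme parts.

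For \(M_0\), equation \eqref{eq:milnor} shows that only \(p-1\) consecutive layers are neither empty nor full. So \(\rho_0(\tau(X))\) has \(\phi\)-breadth \(p-2\), and \(\rho_0\) kills at least one of \(\tau_\pm\). By Lemma \ref{lem:turaev}(1), the map \(h \mapsto h^{-1}\) exchanges \(\tau_-\) and \(\tau_+\) up to \(\doteq\), so \(\rho_0\) kills both. Hence
\[ \tau_\pm = u_\pm (1 - B) \]
for some nonzero \(u_\pm\), each supported in one level of \(\phi\). By symmetry, both \(\psi\)-extreme parts of \(\tau(X)\) are divisible by \(1 - A\).

The \(\psi\)-breadth of \(\tau(X)\) is at most \(p\), and the factor \(1 - B\) already has \(\psi\)-breadth \(p\). So both \(u_-\) and \(u_+\) are supported at the lowest level of \(\psi\) which occurs in \(\tau(X)\). Now \(\ker\phi \cap \ker\psi = T\), so after multiplying by a group element we may assume that \(u = u_-\) lies in \(\Z[T]\). Then the support of \(\tau(X)\) lies in the region \(0 \leq \phi, \psi \leq p\), and \(u_+ = Au'\) for some \(u' \in \Z[T]\).

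The elements of this region with \(\psi = 0\) are those of \(T \cup AT\). So the lower \(\psi\)-extreme part of \(\tau(X)\) is \(u + Au'\). This is divisible by \(1 - A\), and therefore \(u' = -u\).

Finally, compare the lower extreme parts in \eqref{eq:filling} for \(n = 1\). Both of \(\tau_\pm\) survive under \(\rho_1\), and \(S_0\) is a single element, so \(u(1-\nu) = \pm h(1-\nu)\) for some \(h \in T\). Dividing \(\tau(X)\) by \(\pm h\) completes the proof.
\end{proof}

\begin{lemma}
\label{lem:dtau}
Suppose that \(1 \leq n \leq p\) and that \(M_n\) is Floer simple. Then
\[ \dt(M_n) = \{ A\nu^i \mid |i| < n \}. \]
The slopes of the classes in \(\iota^{-1}(\dt(M_n))\) are the integers \(qx - py\) with \(x, y \in \Z\) and \(|x| < n\). In particular, \(0\) and \(w_n\) are consecutive among these slopes.
\end{lemma}
\begin{proof}
Let \(G = \phi^{-1}(p) - S_p\). By \eqref{eq:milnor}, \(|S_0| = |G| = n\), and \(S_i\) is full for \(i > p\). So if \(h \notin S\) and \(k \in S\), then \(\phi(h) \leq p\) and \(\phi(k) \geq 0\). Since \(\operatorname{im}\iota = \phi^{-1}(p\Z)\), it follows that
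\[ \dt(M_n) = \{ hk^{-1} \mid h \in G, \ k \in S_0 \}. \]
If \(n = p\), this is the whole coset \(AT\), as required.

Suppose that \(n < p\). Since \(1 - \nu\) divides \(1 - \nu^n\), Lemma \ref{lem:corners} gives \(u(1 - \nu^n) = 1 - \nu^n \neq 0\). So the extreme parts of the left side of \eqref{eq:filling} are \(1 - \nu^n\) and \(-A(1 - \nu^n)\). Those of the right side are \((1-\nu)[S_0]\) and \(-(1-\nu)[G]\). After translating \(S\) by an element of \(T\), we therefore have
\[ (1-\nu)[S_0] = \epsilon(1 - \nu^n), \qquad (1-\nu)[G] = \epsilon A(1 - \nu^n) \]
for a single sign \(\epsilon\).

Each maximal run of cyclically consecutive powers of \(\nu\) in \(S_0\) contributes two terms to \((1-\nu)[S_0]\). So \(S_0\) is a single run, of length \(n\). The element \([G] - A[S_0]\) is annihilated by \(1 - \nu\), so it is a multiple of \([AT]\). Its coefficients sum to zero, so \(G = AS_0\). This proves the first statement.

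The classes in \(H_1(\partial M_n)\) with \(\phi = p\) are the \(\ell_a - j\mu_a\) with \(j \in \Z\). By Lemma \ref{lem:homology}(1), such a class maps to \(A\nu^i\) exactly when \(j \equiv qi \pmod p\). This gives the stated set of slopes. It contains \(0\) and is invariant under change of sign, so its least positive element is \(w_n\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intervals}]
The homological statements and the identification of \(M_n(\infty)\) are in Lemmas \ref{lem:homology} and \ref{lem:milnor}. Lemma \ref{lem:axes} shows that \(\lL(M_0) = \Q\), and that \(0 \in \lL(M_n)\) for every \(n\). If \(n < 0\) or \(n > p\), there is no second L-space slope, by Lemma \ref{lem:milnor}.

By Lemma \ref{lem:seed}, \(M_1\) is Floer simple and \(1/2 \in \lL(M_1)\). Lemma \ref{lem:dtau} and Theorem \ref{thm:rr}(2) then give \(\lL(M_1) = [0,p] \cap \Q\). By symmetry, \(X(1,n)\) is an L-space whenever \(0 \leq n \leq p\).

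So for \(1 \leq n \leq p\), both \(0\) and \(1\) lie in \(\lL(M_n)\), and \(M_n\) is Floer simple. Applying Lemma \ref{lem:dtau} and Theorem \ref{thm:rr}(2) once more gives \(\lL(M_n) = [0,w_n] \cap \Q\).
\end{proof}

The remaining fillings of \(X\) are determined by these.

\begin{proof}[Proof of Theorem \ref{thm:box}]
By Lemma \ref{lem:axes} we may assume that \(rs \neq 0\). Let \(n\) be \(s\) rounded away from zero to an integer, and let \(M = X(r,\,\cdot\,)\). This is a rational homology solid torus with longitude \(\infty\), and \(0 \in \lL(M)\). We claim that \(s \in \lL(M)\) if and only if \(n \in \lL(M)\).

Either condition makes \(M\) Floer simple. The class \(\psi\) descends to a generator of \(H^1(M)\) of Thurston norm at most \(p\). So the Alexander polynomial \((1-t)\bar{\tau}(M)\) has degree at most \(p+1\) \cite{mcmullen}. Hence the layers \(S_i\) with \(i > p\) all have the same size, and are full by Theorem \ref{thm:rr}(1). Since \(\psi(\operatorname{im}\iota) = p\Z\), every element of \(\dt(M)\) has \(\psi = p\), and so gives only integer slopes. Thus \(\lL(M)\) is either \(\Q\) or a bounded interval with integer endpoints. As it contains \(0\), the claim follows.

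By Theorem \ref{thm:intervals}, \(X(r,n)\) is an L-space exactly when \(1 \leq n \leq p\) and \(0 < r \leq w_n\). For \(s > 0\), the conditions \(|x| < s\) and \(|x| < n\) on an integer \(x\) are equivalent. If \(r > 0\) and \(n > p\), then \((x,y) = (p,q)\) solves the inequalities in the statement. If \(r > 0\) and \(1 \leq n \leq p\), they have no nonzero solution exactly when \(r \leq w_n\). This is the required criterion.
\end{proof}

We turn last to the geometry of the examples.

\begin{prop}
\label{prop:hyperbolic}
For \(n \geq 1\), \(M_n\) is irreducible and has genus one. For \(n \geq 2\), it is hyperbolic and does not fiber over the circle.
\end{prop}
\begin{proof}
Let \(F\) be the vertical torus parallel to \(b\) which contains \(f\), with a hole at each of its \(p\) intersections with \(a\). In the coordinates \((y,z)\), the holes are equally spaced along \(z = 0\). Let \(\beta \subset F\) be the circle \(z = 1/2\). The exterior of \(a\) in \(T^3\) is the mapping torus of the translation \(\varrho(y,z) = (y + q/p, z)\) of \(F\). So the exterior of \(a\) in \(E\) is obtained from \(F \times I\) by gluing \(R_+ = F \times 1\) to \(R_- = F \times 0\) with the map \(\theta = D_f^{\pm 1} \circ \varrho\). The rod \(b\) is a copy of \(\beta\) in the interior of \(F \times I\).

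Let \(W\) be the complement in \(F\) of an annular neighbourhood of \(\beta\). Cutting \(M_n\) along \(F\) gives
\[ N = (W \times I) \cup V, \]
where \(V\) is a solid torus whose meridian has intersection number \(\pm n\) with \(\beta\). The two pieces meet in a pair of annuli \(\mathcal{A}\). Together with the annuli \(V \cap R_\pm\), these make up \(\partial V\). Write \(R = R_- \cup R_+\).

Arcs with their ends on the holes cut \(W\) into two annuli, each a collar of one of the copies of \(\beta\) in \(\partial W\). The vertical discs over these arcs cut \(N\) into a solid torus, so \(N\) is a handlebody. Also, \(N\) deformation retracts onto \(R_- \cup V\), so \(\pi_1(N)\) is obtained from \(\pi_1(R_-)\) by adjoining an \(n\)th root of \(\beta\). Thus \(R_-\) is \(\pi_1\)-injective, and likewise \(R_+\). It follows that \(F\) is incompressible and \(M_n\) is irreducible. The surface \(F\) has genus one, and \(M_n\) does not have genus zero, by Theorems \ref{thm:planar} and \ref{thm:intervals}.

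From now on let \(n \geq 2\). The Alexander polynomial of \(J_n\) has leading coefficient \(n\), so \(M_n\) does not fiber, by Proposition \ref{prop:bound}. It is not Seifert fibered either, since otherwise \(F\), being essential and nonseparating with \(\chi(F) < 0\), would be horizontal and hence a fiber. By Thurston's hyperbolisation theorem \cite{thurston}, it remains to show that any incompressible torus \(\mathcal{T} \subset M_n\) is parallel to the boundary.

Isotope \(\mathcal{T}\) to meet \(F\) minimally. The intersection is nonempty because \(N\) is a handlebody. It cuts \(\mathcal{T}\) into incompressible annuli in \(N\), none of which is parallel into \(R\). Let \(C\) be one of them.

\smallskip
\emph{Claim. Both curves of \(\partial C\) can be isotoped off \(\beta\). If neither is isotopic to \(\beta\), then \(C\) is isotopic to a vertical annulus \(\gamma \times I \subset W \times I\).}
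\smallskip

Isotope \(C\) so that \(\partial C\) meets \(\partial\mathcal{A}\) minimally and \(C \cap \mathcal{A}\) contains no trivial circles. Suppose that some arc of \(C \cap \mathcal{A}\) has both ends on the same component of \(R\), and choose such an arc which is outermost in \(\mathcal{A}\). If it is inessential in \(C\), then a subarc of \(\partial C\) is homotopic rel endpoints into \(\partial\mathcal{A}\). Such a homotopy exists in \(R\) by \(\pi_1\)-injectivity, contradicting minimality. If it is essential in \(C\), then \(C\) boundary compresses towards \(R\), and so is parallel into \(R\). This is also a contradiction.

So every arc of \(C \cap \mathcal{A}\) runs from \(R_-\) to \(R_+\). If there are any such arcs, they cut \(C\) into rectangles, one of which lies in \(V\). By minimality, the boundary of this rectangle crosses each of the four annuli in \(\partial V\) exactly once. It is then a meridian of \(V\) which meets \(\beta\) once, contrary to \(n \geq 2\). Hence there are no arcs, which proves the first assertion.

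Now suppose that neither curve of \(\partial C\) is isotopic to \(\beta\), so that \(\partial C \subset W \times \partial I\). If \(C \cap \mathcal{A}\) contained a circle, a subannulus of \(C\) in \(W \times I\) would give a homotopy from a curve of \(\partial C\) to \(\beta\). So \(C \subset W \times I\). An incompressible annulus in \(W \times I\) with boundary in \(W \times \partial I\) is either isotopic to a vertical one or parallel into \(W \times \partial I\) \cite{waldhausen}. This proves the claim.

Regard the curves of \(\mathcal{T} \cap F\) as lying in \(R_-\), and let \(\gamma\) be one of them. Applying the claim on both sides of \(F\) shows that \(\gamma\) has zero geometric intersection with both \(\beta\) and \(\theta(\beta) = D_f^{\pm 1}(\beta)\). These two curves cross once, so \(\gamma\) is isotopic to neither of them. By the claim again, all the annuli \(C\) are vertical. The set of isotopy classes of curves in \(\mathcal{T} \cap F\) is therefore invariant under \(\theta\).

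A regular neighbourhood of \(\beta \cup \theta(\beta)\) contains \(f\), up to isotopy. So each \(\gamma\) has zero geometric intersection with \(f\), and by invariance with every \(\theta^k(f) = \varrho^k(f)\). Since \(p\) and \(q\) are coprime, one of these vertical circles passes between each pair of adjacent holes. Together with \(\beta\), they cut \(F\) into discs with one hole each. So each \(\gamma\) is parallel to a component of \(\partial F\), and each \(C\) is parallel to a component of \(\partial F \times I\). The innermost regions of parallelism glue up to a product between \(\mathcal{T}\) and \(\partial M_n\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:bound} shows that (1) implies (2). Conversely, let \(1 \leq n \leq p\), take \(q = 1\), and let \(K\) be the core of the filling \(M_n(1/2)\). By Theorem \ref{thm:intervals}, \(1/2\) is an interior point of \(\lL(M_n)\), so \(K\) is a Floer simple knot by Theorem \ref{thm:rr}(3). Theorem \ref{thm:intervals} also shows that \(K\) is semi-primitive, that its rational longitude has order \(p\), and that it has a surgery to \(S^3_0(J_n)\). Its top rank is \(n\) by Proposition \ref{prop:bound}, and Proposition \ref{prop:hyperbolic} gives the other properties.
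\end{proof}

For \(n \geq 2\) these knots are counterexamples to Conjecture \ref{conj:nv}. The class \(2\ell_a - \mu_a\) has \(\phi = 2p\), so the L-space \(M_n(1/2)\) has first homology of order \(2p\,|T| = 2p^2\). When \(p = n = 2\) this is \(8\).

\begin{proof}[Proof of Corollary \ref{cor:integral}]
Take \(p = 2n+1\) and \(q = 2\). For \(0 < x < n\) we have \(2 \leq 2x \leq p - 3\), so \(w_n = 2\). Thus \(1\) is an interior point of \(\lL(M_n)\), and the core \(K\) of \(Y = M_n(1)\) is Floer simple. It is hyperbolic and not fibered by Proposition \ref{prop:hyperbolic}. The slopes \(1\) and \(\infty\) are at distance one, so the surgery to \(S^3_0(J_n)\) is integral and \(K\) is homologous to \(\pm\mu_a\). The class \(\ell_a - \mu_a\) has \(\phi = p\), so \(|H_1(Y)| = p^2\) and \(T\) injects into \(H_1(Y)\). Hence \(K\) has order \(p\).
\end{proof}

\end{document}
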